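\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb}
\addtocounter{section}{-1}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem*{CorB}{Corollary B}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}[1]{\mathbf{P}^{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A short proof of Brolin's theorem for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Favre and Jonsson on the
  convergence of $d^{-n}f^{n*}S$ to the Green current, where $f$ is an
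  endomorphism of $\PP2$ of degree $d\ge2$ and $S$ is a positive closed
  $(1,1)$ current. The proof rests on Jensen's inequality and the
  coherence of multiplier ideals. It yields a necessary and sufficient
  condition at no extra cost.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a polynomial of degree $d\ge2$ in one complex variable.
A theorem of Brolin~\cite{Br} says that the measures
$d^{-n}f^{n*}\delta_a$ tend to the harmonic measure of the Julia set for
every $a\in\C$, with at most one exception. For rational maps of $\PP1$
the analogous statement, with at most two exceptions, is due to
Lyubich~\cite{Ly} and to Freire, Lopes and Ma\~n\'e~\cite{FLM}. The
exceptions form a \emph{totally invariant} set, that is, a set $X$ with
$f^{-1}X=X$.

Favre and Jonsson~\cite{FJ1} found the counterpart in dimension two.
Our aim is to give a short proof of their theorem.

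\begin{ThmA}
  Let $f$ be a holomorphic endomorphism of $\PP2$ of algebraic degree
  $d\ge2$, with Green current $T$. One can find a union $\cE_1$ of at
  most three lines and a finite set $\cE_2$, both totally invariant,
  such that
  \begin{equation}\label{conv}
    d^{-n}f^{n*}S\to T\quad\text{as $n\to\infty$}
  \end{equation}
  for every positive closed $(1,1)$ current $S$ of mass one that charges
  no line of $\cE_1$ and whose local potentials are bounded at the
  points of $\cE_2$.
\end{ThmA}

A bounded potential has Lelong number zero, so Theorem~A is contained in
the following sharp statement, which is the one we prove.

\begin{ThmAp}
  The sets $\cE_1$ and $\cE_2$ can be chosen so that a positive closed
  $(1,1)$ current $S$ of mass one satisfies~\eqref{conv} if and only if
  \begin{itemize}
  \item[(i)] $S$ charges no line of $\cE_1$, and
  \item[(ii)] the Lelong number $\nu(q,S)$ vanishes for all $q\in\cE_2$.
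  \end{itemize}
\end{ThmAp}

For currents of integration this reads as follows.

\begin{CorB}
  In the projective space of curves of degree $k$, the curves $C$ for
  which $k^{-1}d^{-n}f^{n*}[C]$ does not tend to $T$ form a finite union
  of proper linear subspaces.
\end{CorB}

These statements are known; our contribution is the proof.
Theorem~A$'$ appears in~\cite{FJ1} under an additional hypothesis on
$\cE_2$, and the valuative methods of~\cite{FJ2} supply the tools to
remove it. Earlier, Forn{\ae}ss and Sibony~\cite{FS2} had treated
generic maps, and Russakovskii and Shiffman~\cite{RS} generic lines.

Several later works deal with $\PP k$. Guedj~\cite{Gu1} showed
that~\eqref{conv} holds exactly when the Lelong numbers of
$d^{-n}f^{n*}S$ tend uniformly to zero. Dinh and Sibony~\cite{DS}
proved~\eqref{conv} when the potential of $S$ is not identically
$-\infty$ on any component of an exceptional set. They use induction on
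totally invariant subvarieties and self-intersection inequalities.
Parra~\cite{Pa} combined these two results with Demailly's approximation
to get a sufficient condition in terms of generic Lelong numbers, which
gives a second route to Theorem~A. Rates of convergence were obtained by
Taflin~\cite{Ta}, and algebraic cycles of any codimension are the subject
of a recent preprint of Liu, Yang and You~\cite{LYY}.

We measure the failure of~\eqref{conv} by a single number. For a
quasi-plurisubharmonic function $u$ put
\begin{equation*}
  \Lambda(u):=\limsup_{n\to\infty}\,d^{-n}\|u\circ f^n\|_{L^1}.
\end{equation*}
Jensen's inequality gives a constant $A$, depending only on $f$, such that
\begin{equation}\label{principle}
  e^{2(v-u)}\in L^1\quad\Longrightarrow\quad\Lambda(u)\le\Lambda(v)+A.
\end{equation}
Since $\Lambda(u\circ f^n)=d^n\Lambda(u)$, the error $A$ can be scaled
away. We do this twice. First, with $v=0$, we find that $\Lambda$
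vanishes on the logarithm of the distance to any point outside $\cE_2$.
Next let $u$ be the potential of $S$. Dividing $u\circ f^n$ by a number
much smaller than $d^n$, we obtain a function $u_n$ such that
$e^{-2u_n}$ is locally integrable except at finitely many points, none
of them in $\cE_2$. By the Nullstellensatz, \eqref{principle} applies to
$u_n$ with $v$ a sum of logarithms of distances to these points. We need
no bound on the number of terms in this sum, because each term has
$\Lambda=0$.

The argument makes no use of asymptotic multiplicities and the theory of
cocycles, of the local dynamics at fixed points, of volume estimates near
and away from the exceptional set, or of Kiselman numbers, all of which
enter in~\cite{FJ1}. Nor does it use any of the equidistribution theorems
above. Beyond basic analytic geometry it relies on four classical facts
about plurisubharmonic functions, listed in Theorem~\ref{tools}. Every
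dynamical statement is proved here.

Several ingredients are borrowed. The proof of~\eqref{principle} adapts
the method behind Guedj's volume estimates~\cite{Gu1,Gu2}, and the case
$v=0$ is in substance his criterion. Multiplier ideals are implicit in
the use of Demailly's approximation in~\cite{FJ1,Pa}. The local
multiplicities $c$ and $e$, and the use of $c^2\le e$, come
from~\cite{FJ1}. The description of totally invariant sets is due
to~\cite{FS1,CLN,SSU}. What appears to be new is the
comparison~\eqref{principle} with a singular weight $v$, and the
resulting reduction from currents to points.

The note is arranged as follows. Section~\ref{background} reduces the
problem to the vanishing of $\Lambda$. Sections~\ref{pluripot}
and~\ref{multi} recall standard material on potentials and
multiplicities. The sets $\cE_1$ and $\cE_2$ are constructed in
Sections~\ref{exc1} and~\ref{exc2}. We prove~\eqref{principle} in
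Section~\ref{integral} and the main results in Section~\ref{proofmain}.

\section{Background and reduction}\label{background}

Throughout, $f$ is a holomorphic endomorphism of $\PP2$ of degree
$d\ge2$. It is finite, open and surjective, of topological degree $d^2$.
Let $dd^c=\frac i\pi\partial\bar\partial$ and let $\omega$ be the
Fubini--Study form of mass one. We write $\|\cdot\|$ for the $L^1$ norm
with respect to the probability measure $\omega^2$. A function
$u\not\equiv-\infty$ on $\PP2$ is \emph{quasi-plurisubharmonic} (qpsh) if
it is locally the sum of a plurisubharmonic function and a smooth one.

Write $d^{-1}f^*\omega=\omega+dd^c\gamma$ with $\gamma$ smooth. Then
$d^{-n}f^{n*}\omega=\omega+dd^cG_n$, where the functions
$G_n=\sum_{i=0}^{n-1}d^{-i}\gamma\circ f^i$ converge uniformly to a
continuous function $G$. The \emph{Green current} is $T=\omega+dd^cG$.

A positive closed $(1,1)$ current of mass one has the form
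$S=\omega+dd^cu$ with $u$ qpsh. Its normalized pullbacks are the positive
currents
\begin{equation}\label{pull}
  d^{-n}f^{n*}S=\omega+dd^c\left(G_n+d^{-n}u\circ f^n\right).
\end{equation}

\begin{Def}
  For $u$ qpsh, let
  $\Lambda(u):=\limsup_nd^{-n}\|u\circ f^n\|\in[0,+\infty]$.
\end{Def}

By~\eqref{pull}, \emph{the convergence~\eqref{conv} holds as soon as
$\Lambda(u)=0$}. Adding a constant to $u$ does not change $\Lambda(u)$,
and for $t>0$ we have
\begin{equation}\label{formal}
  \Lambda(u+v)\le\Lambda(u)+\Lambda(v),\qquad
  \Lambda(t\,u\circ f^n)=t\,d^n\Lambda(u).
\end{equation}

\section{Tools from pluripotential theory}\label{pluripot}

Let $u$ be qpsh and let $\zeta=(z,w)$ be local coordinates centered at
$p$. The \emph{Lelong number} $\nu(p,u)$ is the supremum of all $a\ge0$
with $u\le a\log|\zeta|+O(1)$ near $p$. If $S=\omega+dd^cu$ is positive,
we also denote it by $\nu(p,S)$; it is upper semicontinuous in the pair
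$(p,S)$. The \emph{multiplier ideal} $\cI(u)$ is the sheaf of holomorphic
germs $h$ for which $|h|^2e^{-2u}$ is locally integrable.

The first of the following facts is the usual compactness property of
qpsh functions, see~\cite{GZ}. The other three can be found
in~\cite[Chapters~2 and~5]{De}.

\begin{Thm}\label{tools}
  Let $u$ be a qpsh function on $\PP2$ and let $S=\omega+dd^cu$.
  \begin{itemize}
  \item[(a)] If $S\ge0$, then $\|u-\sup u\|$ is bounded by an absolute
    constant.
  \item[(b)] \textup{(Siu~\cite{Si})} If $S\ge0$ and $C$ is an
    irreducible curve, then $\mathbf 1_CS=a[C]$, where $a$ is the infimum
    of $\nu(\cdot,S)$ over $C$, or over any cofinite subset of $C$.
  \item[(c)] \textup{(Skoda~\cite{Sk})} If $\nu(p,u)<1$, then $e^{-2u}$
    is integrable near $p$.
  \item[(d)] \textup{(Nadel~\cite{Na})} The sheaf $\cI(u)$ is coherent.
  \end{itemize}
\end{Thm}

In~(b), one says that $S$ \emph{charges} $C$ when $a>0$.

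For $q\in\PP2$, the logarithm of the chordal distance to $q$ is
\begin{equation*}
  \rho_q(x):=\log\frac{|x\wedge q|}{|x|\,|q|}\le0.
\end{equation*}
It is qpsh, smooth away from $q$, and equal to $\log|\zeta|+O(1)$ in
coordinates centered at $q$. Let $V(u)$ be the set of points near which
$e^{-2u}$ is not integrable.

\begin{Cor}\label{null}
  If $V(u)$ contains no curve, then it is finite, and there is an integer
  $N\ge1$ such that $e^{2(v-u)}$ is integrable on $\PP2$ for
  $v=N\sum_{q\in V(u)}\rho_q$.
\end{Cor}

\begin{proof}
  The set $V(u)$ is the zero set of the coherent ideal $\cI(u)$. It is
  therefore algebraic, hence finite. Take coordinates $(z,w)$ centered at
  $q\in V(u)$. By the Nullstellensatz, $z^N$ and $w^N$ belong to
  $\cI(u)_q$ for large $N$. So $|\zeta|^{2N}e^{-2u}$, and with it
  $e^{2(v-u)}$, is integrable near $q$. Near any other point it suffices
  to note that $v\le0$.
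\end{proof}

\section{Local multiplicities}\label{multi}

This section recalls standard properties of the finite map $g=f^n$.

\subsection{Multiplicities at a point}

Write $g=(g_1,g_2)$ in coordinates centered at $p$ and $gp$. Let $c(p,g)$
be the smaller of the vanishing orders of $g_1$ and $g_2$, so that
$c(p,g)=\nu(p,\log|g|)$. Let $e(p,g)=\dim\cO_p/(g_1,g_2)$ be the local
topological degree. It satisfies
\begin{equation}\label{chain}
  e(p,f^{n+k})=e(p,f^n)\,e(f^np,f^k),\qquad\sum_{fp=q}e(p,f)=d^2.
\end{equation}
The intersection number of two curve germs is at least the product of
their multiplicities. Applied to $g_1=0$ and $g_2=0$, this gives
\begin{equation}\label{ce}
  c(p,g)^2\le e(p,g).
\end{equation}

\begin{Lemma}\label{lelong}
  Every qpsh function $u$ satisfies
  \begin{equation*}
    c(p,g)\,\nu(gp,u)\le\nu(p,u\circ g)\le e(p,g)\,\nu(gp,u).
  \end{equation*}
\end{Lemma}

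\begin{proof}
  Put $c=c(p,g)$ and $e=e(p,g)$. The first inequality follows from
  $|g(\zeta)|=O(|\zeta|^c)$. An ideal of colength $e$ contains the $e$th
  power of the maximal ideal, so $|\zeta|^e=O(|g(\zeta)|)$. Thus
  $u\circ g\le a\log|\zeta|+O(1)$ implies
  $u\circ g\le(a/e)\log|g|+O(1)$. As $g$ is open, this gives
  $\nu(gp,u)\ge a/e$.
\end{proof}

\subsection{Multiplicity along a curve}

For an irreducible curve $C$, let $e(C,g)$ be the coefficient of $C$ in
the divisor $g^*(gC)$. At all but finitely many $p\in C$, the reduced
curves $g^{-1}(gC)$ and $gC$ are smooth at $p$ and $gp$, and $g|_C$ is an
immersion at $p$. In suitable coordinates at such a point,
\begin{equation*}
  C=\{w=0\}\quad\text{and}\quad g(z,w)=(z,w^{e(C,g)}).
\end{equation*}
Hence $e(p,g)=e(C,g)$ for all but finitely many $p\in C$, and the chain
rule in~\eqref{chain} holds for curves as well. The Jacobian of $g$
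vanishes to order $e(C,g)-1$ along $C$. Since the critical divisor of
$f^n$ has degree $3(d^n-1)$, we obtain
\begin{equation}\label{RH}
  \sum_C\bigl(e(C,f^n)-1\bigr)\deg C=3(d^n-1).
\end{equation}
Finally, suppose $f^rC=C$. The divisor $f^{r*}C$ has degree $d^r\deg C$,
so
\begin{equation}\label{fixed}
  e(C,f^r)\le d^r,\quad\text{with equality if and only if $f^{-r}C=C$}.
\end{equation}

\section{The first exceptional set $\cE_1$}\label{exc1}

\begin{Def}
  An irreducible curve $C$ is \emph{exceptional} if $f^{-r}C=C$ for some
  $r\ge1$. Let $\cE_1$ be the union of the exceptional curves, and put
  \begin{equation*}
    m_n:=\max\{e(C,f^n):\ C\text{ irreducible and not exceptional}\}.
  \end{equation*}
\end{Def}

\begin{Prop}\label{E1}
  The set $\cE_1$ is a totally invariant union of at most three lines,
  and $\inf_nm_n/d^n=0$.
\end{Prop}

The next lemma serves only to identify the components of $\cE_1$ and
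plays no part in the convergence. It is due to~\cite{FS1,CLN,SSU}; for
completeness we recall a proof at the end of the section.

\begin{Lemma}\label{lines}
  No exceptional curve has degree two or three.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{E1}]
  Given finitely many exceptional curves, choose an $r$ that works for
  all of them. By~\eqref{fixed} and~\eqref{RH} their degrees add up to at
  most $3$. So there are at most three exceptional curves, and they are
  lines by Lemma~\ref{lines}. If $f^{-r}C=C$, then $f^{-1}C=f^{r-1}C$ is
  irreducible and again exceptional. Thus $f^{-1}$ permutes the
  exceptional curves, and $f^{-1}\cE_1=\cE_1$.

  Call an irreducible curve $D$ critical if $e(D,f)>1$. There are
  finitely many such curves; let $M$ be the product of their
  multiplicities $e(D,f)$. Choose $r\ge1$ such that $f^rD=D$ for every
  periodic critical curve $D$.

  Let $C$ be irreducible and not exceptional. A nonperiodic curve occurs
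  at most once in the sequence $C,fC,f^2C,\dots$. If no periodic critical
  curve occurs in it, the chain rule gives $e(C,f^n)\le M$ for all $n$.
  Otherwise let $D=f^jC$ be the first one to occur, so that
  $e(C,f^j)\le M$. The curve $D$ is not exceptional, because $\cE_1$ is
  totally invariant. By~\eqref{fixed},
  \begin{equation*}
    e(C,f^{kr})\le e(C,f^{j+kr})=e(C,f^j)\,e(D,f^r)^k\le M(d^r-1)^k.
  \end{equation*}
  Hence $m_{kr}\le M(d^r-1)^k=o(d^{kr})$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lines}]
  Let $C$ be irreducible with $g^{-1}C=C$, where $g=f^r$ has degree
  $\delta=d^r$. If $C$ is a cubic, it is the whole critical set of $g$,
  by~\eqref{RH} and~\eqref{fixed}. Then $g$ is an unramified covering of
  degree $\delta^2>1$ of $\PP2\setminus C$ over itself. This forces the
  Euler characteristic $\chi(\PP2\setminus C)=3-\chi(C)$ to vanish. But an
  irreducible curve has $\chi(C)=2-b_1(C)\le2$.

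  If $C=\{h=0\}$ is a conic, we pass to the double cover
  (compare~\cite{CLN,Be}). Choose a homogeneous lift $F$ of $g$ with
  $h\circ F=h^\delta$. Then $[x:t]\mapsto[F(x):t^\delta]$ is a finite
  self-map of the smooth quadric $\{h(x)=t^2\}\simeq\PP1\times\PP1$, and
  it is ramified along the irreducible conic $\{t=0\}$. Now a nonconstant
  holomorphic map $\PP1\times\PP1\to\PP1$ depends on one variable only,
  since its fibers have self-intersection zero. So our self-map is a
  product, up to exchanging the factors. Its critical set is then a finite
  union of lines, a contradiction.
\end{proof}

\section{The second exceptional set $\cE_2$}\label{exc2}

\begin{Def}
  Put $c_n(q):=\max\{c(p,f^n):\ f^np=q\}$ and
  \begin{equation*}
    \cE_2:=\Bigl\{q\in\PP2:\ \inf_{n\ge1}c_n(q)/d^n>0\Bigr\}.
  \end{equation*}
\end{Def}

\begin{Prop}\label{E2}
  The set $\cE_2$ is a finite union of totally invariant periodic orbits.
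\end{Prop}

\begin{proof}
  Let $Z_n=\{p:\ e(p,f^n)=d^{2n}\}$. By~\eqref{chain}, $p\in Z_n$ means
  that $e(f^ip,f)=d^2$ for $0\le i<n$. So $Z_n$ contains both $Z_{n+1}$
  and $fZ_{n+1}$. By~\eqref{RH} we have $e(p,f^2)\le3d^2-2<d^4$ for all
  but finitely many $p$, so $Z_2$ is finite. The sequence $Z_n$ therefore
  stabilizes at a finite set $Z=Z_N$ with $fZ\subset Z$.
  By~\eqref{chain}, a point $p\in Z$ is the only preimage of $fp$. Hence
  $f$ permutes $Z$, and every cycle in $Z$ is totally invariant.

  Suppose $q\notin Z$ and $f^{kN}p=q$. None of the points
  $p,f^Np,\dots,f^{(k-1)N}p$ lies in $Z_N$, so~\eqref{ce}
  and~\eqref{chain} give
  \begin{equation*}
    c(p,f^{kN})^2\le e(p,f^{kN})\le(d^{2N}-1)^k.
  \end{equation*}
  Thus $c_{kN}(q)=o(d^{kN})$, which shows that $\cE_2\subset Z$. Finally,
  $c_{n+1}(fq)\ge c_n(q)$ for all $q$. So $f\cE_2\subset\cE_2$, and
  $\cE_2$ is a union of cycles of $Z$.
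\end{proof}

\begin{Remark}
  Our set $\cE_1$ is the first exceptional set of~\cite{FJ1}. The second
  exceptional set is defined there by $\lim_nc(q,f^n)^{1/n}=d$. It
  contains ours, since $c(q,f^{kr})=c_{kr}(q)$ when $q\in\cE_2$ has period
  $r$. So our proof also gives Theorem~A for the particular sets
  of~\cite{FJ1}.
\end{Remark}

\section{Integral estimates}\label{integral}

We come to the comparison~\eqref{principle}.

\begin{Prop}\label{key}
  There is a constant $A$, depending only on $f$, such that
  \begin{equation*}
    \Lambda(u)\le\Lambda(v)+A
  \end{equation*}
  whenever $u$ and $v$ are qpsh and $e^{2(v-u)}$ is integrable on $\PP2$.
\end{Prop}

\begin{proof}
  Write $f^*\omega^2=e^{2J}\omega^2$. Locally $J$ differs from
  $\log|\det Df|$ by a smooth function, so $\omega+dd^c(tJ)\ge0$ for some
  $t>0$. By~\eqref{pull}, Theorem~\ref{tools}(a) applies to the functions
  $G_i+t\,d^{-i}J\circ f^i$. Their suprema form a bounded sequence,
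  because the $G_i$ are uniformly bounded and $\sup J\circ f^i=\sup J$.
  Hence there is a constant $A$ with $\|J\circ f^i\|\le Ad^i$ for all
  $i\ge0$. Setting $J_n=\sum_{i=0}^{n-1}J\circ f^i$, we get
  \begin{equation*}
    f^{n*}\omega^2=e^{2J_n}\omega^2\quad\text{and}\quad\|J_n\|\le Ad^n.
  \end{equation*}

  We may assume $u\le0$. Jensen's inequality and a change of variables
  give
  \begin{align*}
    2\int\bigl(v\circ f^n-u\circ f^n+J_n\bigr)\,\omega^2
    &\le\log\int f^{n*}\bigl(e^{2(v-u)}\omega^2\bigr)\\
    &=\log\Bigl(d^{2n}\int e^{2(v-u)}\omega^2\Bigr).
  \end{align*}
  Therefore $\|u\circ f^n\|\le\|v\circ f^n\|+Ad^n+O(n)$. Divide by $d^n$
  and let $n\to\infty$.
\end{proof}

\begin{Cor}\label{points}
  If $q\notin\cE_2$, then $\Lambda(\rho_q)=0$.
\end{Cor}

\begin{proof}
  The Lelong number of $\rho_q\circ f^n$ at $p$ is $c(p,f^n)$ if
  $f^np=q$, and zero otherwise. So all Lelong numbers of
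  $u=(2c_n(q))^{-1}\rho_q\circ f^n$ are at most $1/2$, and $e^{-2u}$ is
  integrable by Theorem~\ref{tools}(c). Proposition~\ref{key} with $v=0$
  gives $\Lambda(u)\le A$. By~\eqref{formal} this means
  \begin{equation*}
    \Lambda(\rho_q)\le2A\,c_n(q)/d^n.
  \end{equation*}
  The infimum over $n$ of the right-hand side is zero.
\end{proof}

\begin{Cor}\label{isolated}
  Let $u$ be qpsh. If $V(u)$ contains no curve and no point of $\cE_2$,
  then $\Lambda(u)\le A$.
\end{Cor}

\begin{proof}
  Take $v=N\sum_{q\in V(u)}\rho_q$ as in Corollary~\ref{null}. Then
  $\Lambda(v)=0$ by~\eqref{formal} and Corollary~\ref{points}, and
  Proposition~\ref{key} applies.
\end{proof}

\section{Proof of the main results}\label{proofmain}

By Propositions~\ref{E1} and~\ref{E2}, the sets $\cE_1$ and $\cE_2$ have
the form announced in Theorem~A.

\begin{proof}[Proof of Theorems~A and~A$'$]
  Let $S=\omega+dd^cu$ satisfy~(i) and~(ii), as it does under the
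  hypotheses of Theorem~A. Fix $n\ge1$ and put
  $u_n=(2m_n)^{-1}u\circ f^n$. By Theorem~\ref{tools}(c) and
  Lemma~\ref{lelong},
  \begin{equation}\label{bad}
    e(p,f^n)\,\nu(f^np,S)\ge2m_n\quad\text{for all $p\in V(u_n)$}.
  \end{equation}
  Since $f^n\cE_2=\cE_2$, condition~(ii) shows that $V(u_n)$ contains no
  point of $\cE_2$.

  Suppose $V(u_n)$ contains an irreducible curve $C$. We have
  $e(p,f^n)=e(C,f^n)$ for all but finitely many $p\in C$,
  so~\eqref{bad} and Theorem~\ref{tools}(b) give
  \begin{equation*}
    S\ge\frac{2m_n}{e(C,f^n)}\,[f^nC].
  \end{equation*}
  If $C$ is exceptional, then so is $f^nC$, and this contradicts~(i). If
  not, then $e(C,f^n)\le m_n$ and $S\ge2[f^nC]$, which is impossible for
  a current of mass one.

  Corollary~\ref{isolated} now gives $\Lambda(u_n)\le A$, that is,
  \begin{equation*}
    \Lambda(u)\le2A\,m_n/d^n.
  \end{equation*}
  This holds for every $n$, so $\Lambda(u)=0$ by Proposition~\ref{E1},
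  and~\eqref{conv} follows. This proves Theorem~A and the sufficiency
  in Theorem~A$'$.

  For the necessity, write $S_n=d^{-n}f^{n*}S$, and choose $r\ge1$ such
  that each line of $\cE_1$ and each point of $\cE_2$ is its own preimage
  under $f^r$. If $S\ge a[C]$ with $a>0$ for a line $C\subset\cE_1$, then
  $S_{kr}\ge a[C]$ for all $k$, by~\eqref{fixed}. If $\nu(q,S)>0$ for some
  $q\in\cE_2$, then Lemma~\ref{lelong} gives
  \begin{equation*}
    \nu(q,S_{kr})\ge\nu(q,S)\,\inf_nc_n(q)/d^n>0.
  \end{equation*}
  In both cases the Lelong numbers of the currents $S_{kr}$ at some given
  point stay bounded away from zero. By upper semicontinuity these
  currents cannot converge to $T$, whose potential is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~B]
  By Theorem~A$'$, convergence fails exactly when $C$ contains one of the
  lines of $\cE_1$ or one of the points of $\cE_2$. Each of these finitely
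  many conditions defines a proper linear subspace.
\end{proof}

\begin{thebibliography}{FLM}

\bibitem[Be]{Be} A.~Beauville,
\emph{Endomorphisms of hypersurfaces and other manifolds},
Internat. Math. Res. Notices (2001), no.~1, 53--58.

\bibitem[Br]{Br} H.~Brolin,
\emph{Invariant sets under iteration of rational functions},
Ark. Mat. \textbf{6} (1965), 103--144.

\bibitem[CLN]{CLN} D.~Cerveau and A.~Lins Neto,
\emph{Hypersurfaces exceptionnelles des endomorphismes de
$\mathbf{CP}(n)$},
Bol. Soc. Brasil. Mat. (N.S.) \textbf{31} (2000), 155--161.

\bibitem[De]{De} J.-P.~Demailly,
\emph{Analytic methods in algebraic geometry},
International Press, 2012.

\bibitem[DS]{DS} T.-C.~Dinh and N.~Sibony,
\emph{Equidistribution towards the Green current for holomorphic maps},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 307--336.

\bibitem[FJ1]{FJ1} C.~Favre and M.~Jonsson,
\emph{Brolin's theorem for curves in two complex dimensions},
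Ann. Inst. Fourier \textbf{53} (2003), 1461--1501.
We refer to the version arXiv:math/0105260.

\bibitem[FJ2]{FJ2} C.~Favre and M.~Jonsson,
\emph{Eigenvaluations},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{40} (2007), 309--349.

\bibitem[FS1]{FS1} J.~E.~Forn{\ae}ss and N.~Sibony,
\emph{Complex dynamics in higher dimension I},
Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem[FS2]{FS2} J.~E.~Forn{\ae}ss and N.~Sibony,
\emph{Complex dynamics in higher dimension II},
Ann. of Math. Stud. \textbf{137}, Princeton Univ. Press, 1995, 135--182.

\bibitem[FLM]{FLM} A.~Freire, A.~Lopes and R.~Ma\~n\'e,
\emph{An invariant measure for rational maps},
Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem[Gu1]{Gu1} V.~Guedj,
\emph{Equidistribution towards the Green current},
Bull. Soc. Math. France \textbf{131} (2003), 359--372.

\bibitem[Gu2]{Gu2} V.~Guedj,
\emph{Decay of volumes under iteration of meromorphic mappings},
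Ann. Inst. Fourier \textbf{54} (2004), 2369--2386.

\bibitem[GZ]{GZ} V.~Guedj and A.~Zeriahi,
\emph{Intrinsic capacities on compact K\"ahler manifolds},
J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem[LYY]{LYY} Q.~Liu, Y.~Yang and Z.~You,
\emph{Exponential equidistribution of inverse images of algebraic cycles
in projective space}, arXiv:2612.26471.

\bibitem[Ly]{Ly} M.~Lyubich,
\emph{Entropy properties of rational endomorphisms of the Riemann sphere},
Ergodic Theory Dynam. Systems \textbf{3} (1983), 351--385.

\bibitem[Na]{Na} A.~M.~Nadel,
\emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of positive
scalar curvature},
Ann. of Math. (2) \textbf{132} (1990), 549--596.

\bibitem[Pa]{Pa} M.~R.~Parra,
\emph{The Jacobian cocycle and equidistribution towards the Green
current}, arXiv:1103.4633.

\bibitem[RS]{RS} A.~Russakovskii and B.~Shiffman,
\emph{Value distribution for sequences of rational mappings and complex
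dynamics},
Indiana Univ. Math. J. \textbf{46} (1997), 897--932.

\bibitem[SSU]{SSU} B.~Shiffman, M.~Shishikura and T.~Ueda,
\emph{On totally invariant varieties of holomorphic mappings of
$\mathbf{P}^n$}, preprint, 2000.

\bibitem[Si]{Si} Y.-T.~Siu,
\emph{Analyticity of sets associated to Lelong numbers and the extension
of closed positive currents},
Invent. Math. \textbf{27} (1974), 53--156.

\bibitem[Sk]{Sk} H.~Skoda,
\emph{Sous-ensembles analytiques d'ordre fini ou infini dans
$\mathbf{C}^n$},
Bull. Soc. Math. France \textbf{100} (1972), 353--408.

\bibitem[Ta]{Ta} J.~Taflin,
\emph{Equidistribution speed towards the Green current for endomorphisms
of $\mathbf{P}^k$},
Adv. Math. \textbf{227} (2011), 2059--2081.

\end{thebibliography}

\end{document}
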